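\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cF}{\mathcal F}
\title[Critical metrics for the Chen--Tian energies]
{Rigidity of critical metrics for the Chen--Tian energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
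\subjclass[2020]{Primary 32Q20; Secondary 53C24, 53C55, 58E11}
\keywords{K\"ahler--Einstein metric, Fano manifold, Chen--Tian energy,
Newton tensor, reference curvature, sharp rigidity}
\begin{document}

\begin{abstract}
We answer X.~X.~Chen's question on critical metrics of the Chen--Tian
energies for the energy $E_1$: on a Fano manifold of any dimension,
every critical metric of $E_1$ in the anticanonical class is
K\"ahler--Einstein. No curvature hypothesis is needed. The proof
uses an identity resembling the reference-curvature identity of Wu in
conformal classes, and it applies to $E_1+aE_0$ for all $a>-2$.
For the higher energies $E_k$, we prove that a critical metric is
K\"ahler--Einstein if and only if its Morse index is finite, and if
and only if its Euler--Lagrange equation is degenerate elliptic.
These results extend Tosatti's theorem for nonnegative Ricci
curvature. Two constructions show that the first result is sharp.
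It fails at $a=-2$ in every dimension $n\ge2$, and it fails for
$E_1$ itself on a surface with negative first Chern class.
\end{abstract}
\maketitle

\section{Introduction}
A K\"ahler metric of constant scalar curvature in the anticanonical
class of a Fano manifold is K\"ahler--Einstein, because its Ricci
potential is harmonic. Thus Mabuchi's K-energy~\cite{Mabuchi86} has
no other critical points in this class. This is the K\"ahler
counterpart of Obata's theorem~\cite{Obata71} for Einstein conformal
classes.

Higher-order energies $E_0,\dots,E_n$ were introduced by
Chen--Tian~\cite{CT02,CT06} in their work on the convergence of the
K\"ahler--Ricci flow. Here $E_0$ is the K-energy, and the
Euler--Lagrange equations of the others have order six in the
K\"ahler potential. A K\"ahler--Einstein metric is critical for all of
them. Chen~\cite{Chen06} asked whether, conversely, a critical metric
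in the anticanonical class must be K\"ahler--Einstein; see also
Tosatti~\cite{Tosatti07}, who proved this for metrics with
nonnegative Ricci curvature. To our knowledge, without a curvature
hypothesis the question has remained open for each $1\le k\le n-1$,
even for $E_1$ on $\CP^2$.

We give an affirmative answer for $E_1$ in every dimension. Since the
cases $k=0$ and $k=n$ are known, this settles the question for all
$k$ on complex surfaces. For $2\le k\le n-1$, we give an affirmative
answer for all critical metrics of finite Morse index, and in
particular for all local minimizers. Our starting point is that the
equation for $E_1$ has the same form as the equation
$Q+a\sigma_2=\text{constant}$ of conformal geometry, whose rigidity
range was recently found by Wu~\cite{Wu26}.

To fix notation, let $M$ be a compact connected complex manifold of
dimension $n\ge2$, with K\"ahler form
$\omega=\sqrt{-1}\,g_{i\bar j}\,\dd z^i\wedge\dd\bar z^j$ and Ricci
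form $\Ric=-\ddb\log\det g\in2\pi c_1(M)$. Write
$\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and
$R=g^{i\bar j}R_{i\bar j}$. For $0\le k\le n$, set
\begin{equation}\label{intro:I}
 \sigma_k\coloneqq\binom nk\frac{\Ric^k\wedge\,\omega^{n-k}}{\omega^n},
 \qquad \sigma_{n+1}\coloneqq0,\qquad
 I_k(\omega)\coloneqq-\Delta\sigma_k+\sigma_{k+1}.
\end{equation}
Thus $\sigma_k$ is the $k$th elementary symmetric function of the
Ricci eigenvalues, and $I_0=\sigma_1=R$. The volume
$V=\int_M\omega^n$ and the average $\bar I_k$ of $I_k$ depend only on
$[\omega]$. Up to an additive constant, $E_k$ is defined by
\begin{equation}\label{intro:E}
 \frac{\dd}{\dd t}E_k(\omega_t)
 =-\frac{k+1}{\binom nkV}\int_M\dot\phi_t
   \bigl(I_k(\omega_t)-\bar I_k\bigr)\,\omega_t^n,
 \qquad \omega_t=\omega+\ddb\phi_t;
\end{equation}
see~\cite{CT02,SW07}. A metric is therefore critical for $E_k$ in its
class exactly when $I_k$ is constant. For $a\in\R$, it is critical
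for $E_1+aE_0$ exactly when
\begin{equation}\label{intro:mixed}
 -\Delta R+\sigma_2+\frac{na}2R=\text{constant}.
\end{equation}

\begin{maintheorem}[Rigidity]\label{main:rigidity}
Let $M^n$ be a Fano manifold, and let $\omega\in2\pi c_1(M)$ be a
smooth K\"ahler metric. If $\omega$ is critical for $E_1$, or more
generally for $E_1+aE_0$ with $a>-2$, then $\Ric=\omega$.
\end{maintheorem}

The existence of a K\"ahler--Einstein metric on $M$ is part of the
conclusion. When $c_1(M)=0$, the same method shows that every critical
metric of $E_1$ is Ricci-flat; see Proposition~\ref{rig:flat}.

For the higher energies, regard $\Ric$ as an endomorphism of
$T^{1,0}M$ and define its Newton tensors by
\begin{equation}\label{intro:T}
 T_0\coloneqq\operatorname{Id},\qquad
 T_j\coloneqq\sigma_j\operatorname{Id}-\Ric\circ\,T_{j-1}.
\end{equation}
The Morse index of a critical metric is the supremum of the dimensions
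of the subspaces of $C^\infty(M,\R)$ on which the second variation is
negative definite.

\begin{maintheorem}[Higher energies]\label{main:higher}
Let $M^n$ be a Fano manifold, let $1\le k\le n$, and let
$\omega\in2\pi c_1(M)$ be a smooth critical metric of $E_k$.
The following are equivalent.
\begin{enumerate}
\item $\omega$ is K\"ahler--Einstein.
\item $\omega$ has finite Morse index.
\item $T_{k-1}\ge0$ on $M$.
\item $\sigma_k\ge0$ on $M$.
\end{enumerate}
If $k=1$ or $k=n$, all four conditions hold.
\end{maintheorem}

Condition~(3) says that the equation $I_k=\text{constant}$ is
degenerate elliptic at $\omega$. It holds whenever $\Ric\ge0$.
For $2\le k\le n-1$, Theorem~\ref{main:higher} falls short of a full
answer to Chen's question: we do not exclude critical metrics of
infinite index, along which the equation would change type.

Neither the range of $a$ nor the sign of $c_1(M)$ in
Theorem~\ref{main:rigidity} is an artifact of the proof. For
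$\omega\in2\pi c_1(M)$, let $f$ be a Ricci potential, so that
$\Ric-\,\omega=\ddb f$.

\begin{maintheorem}[Sharpness]\label{main:sharpness}
\leavevmode
\begin{enumerate}
\item A K\"ahler metric $\omega\in2\pi c_1(M)$ is critical for
$E_1-2E_0$ if and only if the $(1,0)$-gradient of $e^{-f/2}$ is
holomorphic. For every $n\ge2$, the blow-up of $\CP^n$ at a point
carries such a metric which is not Einstein.
\item There is a product $M$ of two curves of genus two with a
K\"ahler metric $\omega\in-2\pi c_1(M)$ which is critical for $E_1$
and is not Einstein.
\end{enumerate}
\end{maintheorem}

\subsection{The rigidity mechanism}
Wu's argument~\cite[Sections~2 and~3]{Wu26} has two steps. In the
first, an Obata current is added to a current built from the first
Newton tensor, shifted by a constant reference curvature. The
divergence of the sum contains no mixed contraction of curvature with
gradients. In the second, the curvature equation is evaluated at a
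minimum point of the scalar curvature.

Theorem~\ref{main:rigidity} follows from an identity resembling the
first step, Proposition~\ref{id:mixed}. A K\"ahler class supplies no
conformal factor; the weight here is $u=e^{-f/2}$. With this exponent, the indefinite terms
in the Bochner formula assemble into the shifted Newton tensor, and
the Newton current removes them. Every metric in $2\pi c_1(M)$ then
satisfies
\begin{equation}\label{intro:identity}
 \int_Mu\,(I_1-\bar I_1)\,\omega^n
 =2\int_Mu^{-1}\bigl(|\nabla^{2,0}u|^2+n|\partial u|^2\bigr)\,\omega^n,
\end{equation}
where $\nabla^{2,0}u$ is the $(2,0)$-part of the Hessian. No curvature
appears on the right, which is why no sign condition is required.

For $2\le k\le n-1$, we evaluate the equation at a minimum point of
$\sigma_k$. For these energies this step is due to
Tosatti~\cite{Tosatti07}. The new point is that degenerate
ellipticity, together with the equation, already forces $R>0$ and
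$\sigma_k>0$ (Lemma~\ref{high:positive}).

\subsection{Earlier rigidity results}
On a Fano manifold with a K\"ahler--Einstein metric,
Song--Weinkove~\cite{SW07} proved that this metric minimizes $E_1$ in
its class, and that it minimizes each $E_k$ among metrics with
$\Ric\ge0$. Pali~\cite{Pali05} showed that $E_1-2E_0$ is, up to
normalization, the Dirichlet energy of the Ricci potential.
Chen--Li--Wang~\cite{CLW09} and Rubinstein~\cite{Rubinstein08}
compared lower bounds for the different energies. These results
concern infima and do not rule out other critical points.

The closest earlier result is Tosatti's theorem~\cite{Tosatti07},
which assumes $\Ric\ge0$. For $k=1$, his argument needs only $R>-n$:
at a minimum point of $R$ the equation gives $R^2\ge n^2$, and the
hypothesis excludes the alternative $\min_MR\le-n$.
Theorem~\ref{main:rigidity} shows that this alternative never occurs.
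For $k=n$, the equation says that $\sigma_n$ is constant, and
rigidity is known without further hypotheses;
see~\cite{Maschler03,Tosatti07}.

\subsection{The examples}
By Pali's formula, Theorem~\ref{main:sharpness}(1) identifies the
critical points of $\int_M|\partial f|^2\omega^n$. They are
generalized K\"ahler--Ricci solitons in the sense of
Berman--Witt Nystr\"om~\cite{BWN14} and Han--Li~\cite{HL23}, whose
weight is the inverse square of an affine function. What is new is
this variational description. The examples themselves come from
Calabi's ansatz~\cite{Calabi82}, as do Koiso's
solitons~\cite{Koiso90}.

The example in Theorem~\ref{main:sharpness}(2) is detected by a jump
of the Morse index when a hyperbolic surface develops a long neck.
Bettiol--Piccione--Santoro~\cite{BPS16} used such degenerations to
produce solutions of the singular Yamabe problem.

\subsection{Related methods}
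The reference-curvature technique was applied to the conformal
$\sigma_2$ equation in~\cite{WuSigma26}. Obata-type identities for
$Q$-curvatures of orders four and six appear in the work of
V\'etois~\cite{Vetois24} and Lin--Wu~\cite{LinWu26}. These papers
concern conformal classes, and none of their results is used in the
proofs below.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:identities} derives the pointwise identities.
Theorem~\ref{main:rigidity} is deduced from them in
Section~\ref{sec:rigidity}. Section~\ref{sec:higher} treats the
higher energies, and Section~\ref{sec:examples} constructs the two
kinds of non-Einstein critical metrics.

\section{Reference curvature identities in a K\"ahler class}
\label{sec:identities}

\subsection{Notation and conventions}
We compute in a unitary frame and sum over repeated indices.
Subscripts on functions denote covariant derivatives, and
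$|\partial h|^2=h_ih_{\bar i}$ for a real function $h$. Hermitian
tensors are identified with endomorphisms by means of $g$.

Throughout this section, $r$ is a real constant and $f$ is a smooth
real function such that
\begin{equation}\label{id:potential}
 B_{i\bar j}\coloneqq R_{i\bar j}-rg_{i\bar j}=f_{i\bar j}.
\end{equation}
By the $\partial\bar\partial$-lemma, such an $f$ exists if and only
if $2\pi c_1(M)=r[\omega]$. In that case
\begin{equation}\label{id:averages}
 \Delta f=R-nr,\qquad \bar I_k=\binom n{k+1}r^{k+1}.
\end{equation}
Define
\begin{equation}\label{id:notation}
 u\coloneqq e^{-f/2},\qquad
 S_{ij}\coloneqq f_{ij}-\frac12f_if_j,\qquad
 N_{i\bar j}\coloneqq(\Delta f)g_{i\bar j}-B_{i\bar j}.
\end{equation}
The tensor $S$ is symmetric. The tensor $N=T_1-(n-1)rg$ is the first
Newton tensor of $B$. Differentiating $u$ gives
\begin{equation}\label{id:hess}
 u_i=-\frac12uf_i,\qquad u_{ij}=-\frac12uS_{ij},\qquad
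 u_{i\bar j}=-\frac12uB_{i\bar j}+\frac14uf_if_{\bar j}.
\end{equation}
In particular, $S=0$ if and only if the $(1,0)$-gradient of $u$ is
holomorphic.

\subsection{Classical formulas}
The Ricci identity for a function $h$ and the contracted Bianchi
identity read
\begin{align}
 \nabla_{\bar j}h_{ij}&=\nabla_i\Delta h+R_{i\bar j}h_j,
   \label{id:ricci}\\
 \nabla_{\bar i}R_{i\bar j}&=\nabla_{\bar j}R.\label{id:bianchi}
\end{align}
For every $(1,0)$-form $X$, the divergence theorem gives
\begin{equation}\label{id:green}
 \int_M\nabla_{\bar i}X_i\,\omega^n=0.
\end{equation}
Write $\sigma_2(B)=\frac12\bigl((\tr B)^2-|B|^2\bigr)$; the symbol
$\sigma_2$ without an argument always refers to $\Ric$. Since $r$ is
constant, \eqref{id:potential}, \eqref{id:notation},
and~\eqref{id:bianchi} give
\begin{gather}
 \nabla_{\bar i}N_{i\bar j}=0,\qquad
 N_{i\bar j}B_{j\bar i}=2\sigma_2(B),\label{id:newton}\\
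 \sigma_2=\sigma_2(B)+(n-1)r\Delta f+\binom n2r^2.\label{id:sigma}
\end{gather}
For $a\in\R$, let $D_a$ be the left side of~\eqref{intro:mixed} minus
its average. By~\eqref{id:averages} and~\eqref{id:sigma},
\begin{equation}\label{id:defect}
 D_a=-\Delta R+\sigma_2(B)+\Bigl((n-1)r+\frac{na}2\Bigr)\Delta f.
\end{equation}
Thus $\omega$ is critical for $E_1+aE_0$ if and only if $D_a=0$.

\subsection{The Newton and Obata currents}
Adding a constant multiple of $g$ to $N$ changes the reference
curvature and keeps the tensor divergence-free. This gives the
counterpart of~\cite[Proposition~2.1]{Wu26}.

\begin{proposition}[Shifted Newton identity]\label{id:shifted}
For every $\kappa\in\R$,
\begin{equation}\label{id:shifted-formula}
 \nabla_{\bar i}\bigl[(N_{i\bar j}+\kappa g_{i\bar j})u_j\bigr]
 =-u\Bigl(\sigma_2(B)+\frac\kappa2\Delta f\Bigr)
  +\frac\kappa4u|\partial f|^2+\frac14uN_{i\bar j}f_{\bar i}f_j.
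\end{equation}
\end{proposition}
\begin{proof}
By the first formula in~\eqref{id:newton}, the left side equals
$(N_{i\bar j}+\kappa g_{i\bar j})u_{j\bar i}$. Insert the last formula
in~\eqref{id:hess} and use the second formula in~\eqref{id:newton}.
\end{proof}

The last term in~\eqref{id:shifted-formula} has no sign. The next
identity produces the same term with the opposite coefficient.

\begin{lemma}[Obata-type identity]\label{id:obata}
We have
\begin{gather}
 \nabla_{\bar j}S_{ij}=\nabla_iR+rf_i-\frac12N_{i\bar j}f_j,
   \label{id:divS}\\
 \nabla_{\bar i}\bigl[u\nabla_iR-S_{ij}u_{\bar j}\bigr]
 =u\Delta R+\frac12u|S|^2+\frac r2u|\partial f|^2
  -\frac14uN_{i\bar j}f_{\bar i}f_j.\label{id:obata-formula}
\end{gather}
\end{lemma}
\begin{proof}
Equations~\eqref{id:ricci}, \eqref{id:potential},
and~\eqref{id:averages} give
\[
 \nabla_{\bar j}f_{ij}=\nabla_iR+rf_i+B_{i\bar j}f_j,\qquad
 \nabla_{\bar j}(f_if_j)=B_{i\bar j}f_j+(\Delta f)f_i.
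\]
Subtracting half of the second formula from the first
proves~\eqref{id:divS}. Since $S$ is symmetric, the left side
of~\eqref{id:obata-formula} equals
\[
 u\Delta R+\bigl(\nabla_iR-\nabla_{\bar j}S_{ij}\bigr)u_{\bar i}
 -S_{ij}u_{\bar i\bar j}.
\]
By~\eqref{id:divS} and~\eqref{id:hess}, the middle term is
$\frac r2u|\partial f|^2-\frac14uN_{i\bar j}f_{\bar i}f_j$ and
$-S_{ij}u_{\bar i\bar j}=\frac12u|S|^2$.
\end{proof}

\begin{proposition}[Pointwise identity for $E_1+aE_0$]\label{id:mixed}
Every K\"ahler metric satisfying~\eqref{id:potential} satisfies, for
every $a\in\R$,
\begin{equation}\label{id:mixed-formula}
\begin{split}
 &\nabla_{\bar i}\Bigl[u\nabla_iR-S_{ij}u_{\bar j}
   +\bigl(T_1+((n-1)r+na)g\bigr)_{i\bar j}u_j\Bigr]\\
 &\qquad=\frac12u|S|^2+\frac{n(a+2r)}4u|\partial f|^2-uD_a.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{id:double}
 D_a=\frac{n(a+2r)}2\Delta f-\nabla_{\bar i}\nabla_{\bar j}S_{ij}.
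\end{equation}
\end{proposition}
\begin{proof}
Take $\kappa=2(n-1)r+na$, so that $N+\kappa g=T_1+((n-1)r+na)g$.
Add~\eqref{id:shifted-formula} to~\eqref{id:obata-formula}. The terms
containing $N_{i\bar j}f_{\bar i}f_j$ cancel. By~\eqref{id:defect},
\[
 \Delta R-\sigma_2(B)-\frac\kappa2\Delta f=-D_a,
\]
and the coefficient of $u|\partial f|^2$ is
$r/2+\kappa/4=n(a+2r)/4$. This proves~\eqref{id:mixed-formula}.

Taking the divergence of~\eqref{id:divS} and using~\eqref{id:newton}
gives
\[
 \nabla_{\bar i}\nabla_{\bar j}S_{ij}=\Delta R+r\Delta f-\sigma_2(B).
\]
Adding this to~\eqref{id:defect} proves~\eqref{id:double}.
\end{proof}

\subsection{Relation to the conformal identity}
The three terms of the current in~\eqref{id:mixed-formula} correspond
to the three terms in the proof of~\cite[Proposition~2.2]{Wu26}.
There $u$ is the conformal factor, and its trace-free Hessian plays
the part of $u_{ij}$. One difference is that the conformal reference
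constant is chosen to be the minimum of the scalar curvature. Here it
is determined by the K\"ahler class and by $a$.

\section{Rigidity from the Ricci potential}\label{sec:rigidity}

Integrating~\eqref{id:mixed-formula} by means of~\eqref{id:green}
gives
\begin{equation}\label{rig:integral}
 \int_MuD_a\,\omega^n
 =\int_Mu\Bigl(\frac12|S|^2+\frac{n(a+2r)}4|\partial f|^2\Bigr)\omega^n.
\end{equation}
For $r=1$ and $a=0$, this is~\eqref{intro:identity},
by~\eqref{id:hess}.

\begin{proof}[Proof of Theorem~\ref{main:rigidity}]
Since $\omega\in2\pi c_1(M)$, equation~\eqref{id:potential} holds with
$r=1$. Criticality gives $D_a=0$. Both terms on the right
of~\eqref{rig:integral} are nonnegative, and the second has a positive
coefficient because $a>-2$. Hence $\partial f=0$,
and~\eqref{id:potential} gives $\Ric=\omega$.
\end{proof}

\begin{proposition}[Vanishing first Chern class]\label{rig:flat}
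Let $(M,\omega)$ be a compact connected K\"ahler manifold with
$c_1(M)=0$ in $H^2(M,\R)$. If $\omega$ is critical for $E_1+aE_0$ with
$a\ge0$, then $\Ric=0$.
\end{proposition}
\begin{proof}
Now $r=0$, so $R_{i\bar j}=f_{i\bar j}$.
Equations~\eqref{rig:integral} and~\eqref{id:hess} give $u_{ij}=0$.
Applying~\eqref{id:ricci} to $u$, we obtain
\[
 0=\nabla_i\Delta u+f_{i\bar j}u_j
  =\nabla_i\bigl(\Delta u+f_{\bar j}u_j\bigr).
\]
The function $\Delta u+f_{\bar j}u_j=e^{-f}\nabla_{\bar j}(e^fu_j)$ is
real by~\eqref{id:hess}, so it is constant. Its integral against
$e^f\omega^n$ vanishes by~\eqref{id:green}, so it is zero. Integrating
it against $ue^f\omega^n$ gives $\int_M|\partial u|^2e^f\omega^n=0$.
Thus $f$ is constant.
\end{proof}

\section{Rigidity from the minimum of
\texorpdfstring{$\sigma_k$}{sigma-k}}\label{sec:higher}

In this section $\omega\in2\pi c_1(M)$, so $r=1$.
By~\eqref{intro:I} and~\eqref{id:averages}, a critical metric of $E_k$
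solves
\begin{equation}\label{high:equation}
 \Delta\sigma_k=\sigma_{k+1}-\binom n{k+1}.
\end{equation}
We first show that $\sigma_k\ge0$ implies rigidity. We then derive
this sign from $T_{k-1}\ge0$, and the latter from finiteness of the
index.

\subsection{Elementary symmetric functions}
The following algebraic facts are standard;
see~\cite{CNS85,Reilly73}. The Newton tensors~\eqref{intro:T} satisfy
\begin{gather}
 \tr T_{k-1}=(n-k+1)\sigma_{k-1},\qquad
 \tr(T_{k-1}\Ric)=k\sigma_k,\label{high:traces}\\
 \tr(T_{k-1}\Ric^2)=R\sigma_k-(k+1)\sigma_{k+1},\label{high:square}\\
 \nabla\sigma_k=\tr(T_{k-1}\nabla\Ric),\label{high:derivative}
\end{gather}
where products are compositions of endomorphisms. Put
$H_j\coloneqq\sigma_j/\binom nj$ and
\[
 U_j\coloneqq\{x\in M:\sigma_1(x)>0,\dots,\sigma_j(x)>0\},
 \qquad 1\le j\le n.
\]
Maclaurin's inequalities hold on $U_j$, and hence on its closure:
\begin{equation}\label{high:maclaurin}
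 H_1\ge H_2^{1/2}\ge\dots\ge H_j^{1/j},\qquad
 H_{j+1}\le H_j^{(j+1)/j}\quad\text{if }j<n.
\end{equation}
The last inequality is trivial where $H_{j+1}\le0$, and the other
points of $U_j$ belong to $U_{j+1}$.

\begin{lemma}\label{high:cone}
The open set $U_j$ is nonempty, and $\sigma_j=0$ on $\partial U_j$.
In particular, $U_j=M$ if $\sigma_j>0$ on $\overline{U_j}$.
\end{lemma}
\begin{proof}
At a minimum point of $f$, equation~\eqref{id:potential} gives
$\Ric\ge\omega$, so this point lies in $U_j$. If
$x\in\overline{U_j}$ and $\sigma_j(x)>0$, then $x\in U_j$
by~\eqref{high:maclaurin}. The last assertion follows because $M$ is
connected.
\end{proof}

\subsection{The equation at a minimum point}

\begin{lemma}\label{high:minimum}
Let $\omega$ be critical for $E_k$. If $k=n$, or if $1\le k<n$ and
$\sigma_k\ge0$ on $M$, then $\omega$ is K\"ahler--Einstein.
\end{lemma}
\begin{proof}
We claim that $H_k\ge1$ on $\overline{U_k}$. If $k=n$,
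then~\eqref{high:equation} makes $\sigma_n$ harmonic, so it equals its
average, which is $1$.

If $k<n$, let $x_0$ minimize $\sigma_k$ on the compact set
$\overline{U_k}$. When $x_0\in U_k$, it is a local minimum point of
$\sigma_k$ on $M$. When $x_0\in\partial U_k$, Lemma~\ref{high:cone}
gives $\sigma_k(x_0)=0$, so $x_0$ is a global minimum point. In both
cases $\Delta\sigma_k(x_0)\ge0$, and~\eqref{high:equation} gives
$H_{k+1}(x_0)\ge1$. By~\eqref{high:maclaurin}, $H_k(x_0)\ge1$, which
proves the claim.

Lemma~\ref{high:cone} now gives $U_k=M$, and~\eqref{high:maclaurin}
gives $R\ge n$ on $M$. Thus $\Delta f\ge0$ by~\eqref{id:averages}, and
$f$ is constant.
\end{proof}

\begin{lemma}[Automatic positivity]\label{high:positive}
Let $2\le k\le n-1$, and let $\omega$ be critical for $E_k$. If
$T_{k-1}\ge0$ on $M$, then $R>0$ and $\sigma_k>0$ on $M$.
\end{lemma}
\begin{proof}
Write $T=T_{k-1}$.

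\emph{Step 1: the scalar curvature is positive.}
By~\eqref{high:traces}, $\sigma_{k-1}\ge0$. Suppose that
$\sigma_{k-1}(x)=0$. Then $T(x)$ is nonnegative and trace-free, so
$T(x)=0$. For each local $(1,0)$-vector field $\xi$, the nonnegative
function $\langle T\xi,\xi\rangle$ vanishes at $x$, and so does its
differential. Hence $\langle(\nabla_YT)\xi,\xi\rangle=0$ at $x$ for
every real vector $Y$, and polarization gives $\nabla T(x)=0$.
Differentiating~\eqref{high:derivative}, we find
\[
 \Delta\sigma_k
 =\tr(\nabla_{\bar i}T\,\nabla_i\Ric)
  +\tr(T\,\nabla_{\bar i}\nabla_i\Ric)=0\qquad\text{at }x.
\]
Also $\sigma_k(x)=\sigma_{k+1}(x)=0$ by~\eqref{high:traces}
and~\eqref{high:square}. This contradicts~\eqref{high:equation},
because $\binom n{k+1}>0$. Therefore $\sigma_{k-1}>0$ on $M$.
Lemma~\ref{high:cone} gives $U_{k-1}=M$, and in particular $R>0$.

\emph{Step 2: the minimum of $\sigma_k$ is positive.}
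Let $x_0$ minimize $\sigma_k$ on $M$. Since $T\ge0$, the left side
of~\eqref{high:square} is nonnegative. Together
with~\eqref{high:equation}, this gives
\[
 R\sigma_k\ge(k+1)\sigma_{k+1}\ge(k+1)\binom n{k+1}>0
 \qquad\text{at }x_0.
\]
By Step~1, $\sigma_k(x_0)>0$.
\end{proof}

\subsection{The second variation}
Let $\omega$ be critical for $E_k$, and let
$\omega_t=\omega+t\ddb\psi$. Since $I_k(\omega)=\bar I_k$,
differentiating~\eqref{intro:E} gives
\begin{equation}\label{high:hessian}
 \frac{\dd^2}{\dd t^2}\Big|_{t=0}E_k(\omega_t)
 =\frac{k+1}{\binom nkV}\int_M\psi L\psi\,\omega^n,\qquad
 L\psi\coloneqq-\frac{\dd}{\dd t}\Big|_{t=0}I_k(\omega_t).
\end{equation}
The variation of $R_{i\bar j}$ is $-(\Delta\psi)_{i\bar j}$.
Accounting for the variation of $g^{-1}$, we obtain
\begin{equation}\label{high:variation}
 \dot\sigma_m=-(T_{m-1})_{j\bar i}
 \bigl((\Delta\psi)_{i\bar j}+\psi_{i\bar l}R_{l\bar j}\bigr),
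 \qquad 1\le m\le n.
\end{equation}
The first assertion below is the Legendre--Hadamard condition for
$E_k$.

\begin{lemma}\label{high:index}
Let $1\le k\le n$. A critical metric of $E_k$ with finite Morse index
satisfies $T_{k-1}\ge0$. A K\"ahler--Einstein metric has index zero.
\end{lemma}
\begin{proof}
By~\eqref{intro:I} and~\eqref{high:variation}, $L$ is a differential
operator of the form
\begin{equation}\label{high:principal}
 L\psi=-\Delta\bigl[(T_{k-1})_{j\bar i}(\Delta\psi)_{i\bar j}\bigr]
       +(\text{terms of order at most four}).
\end{equation}
Suppose that $T_{k-1}$ has a negative eigenvalue somewhere. Then there
are a nonempty open set $W$ and a smooth real function $h$ with
\[
 p\coloneqq|\partial h|^4(T_{k-1})_{j\bar i}h_ih_{\bar j}<0
 \qquad\text{on }W.
\]
Take a nonzero real $\chi\in C_c^\infty(W)$ and put
$\psi_\mu=\chi\cos(\mu h)$. Equation~\eqref{high:principal} gives
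$L\psi_\mu=\mu^6p\psi_\mu+O(\mu^5)$ uniformly as $\mu\to\infty$.
Since $\dd h\ne0$ on $W$, the Riemann--Lebesgue lemma yields
\[
 \lim_{\mu\to\infty}\mu^{-6}\int_M\psi_\mu L\psi_\mu\,\omega^n
 =\frac12\int_Mp\chi^2\,\omega^n<0.
\]
We can do this in any finite number of disjoint balls in $W$.
Functions with disjoint supports are orthogonal for the
form~\eqref{high:hessian}, so the index is infinite.

If $\Ric=\omega$, then~\eqref{high:variation} becomes
$\dot\sigma_m=-\binom{n-1}{m-1}\Delta(\Delta+1)\psi$. On an
eigenfunction with $-\Delta\psi=\lambda\psi$, it follows that
\[
 L\psi=\left[\binom{n-1}k+\binom{n-1}{k-1}\lambda\right]
        \lambda(\lambda-1)\psi.
\]
Multiplying~\eqref{id:ricci} for $\psi$ by $\psi_{\bar i}$ and
integrating gives
$\lambda(\lambda-1)\int_M\psi^2\omega^n
=\int_M|\nabla^{2,0}\psi|^2\omega^n\ge0$. Hence $L\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:higher}]
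Lemma~\ref{high:index} gives (1)$\Rightarrow$(2)$\Rightarrow$(3), and
(1)$\Rightarrow$(4) is clear. Condition~(1) always holds for $k=1$ by
Theorem~\ref{main:rigidity}, and for $k=n$ by
Lemma~\ref{high:minimum}. For $2\le k\le n-1$,
Lemma~\ref{high:positive} gives (3)$\Rightarrow$(4), and
Lemma~\ref{high:minimum} gives (4)$\Rightarrow$(1).
\end{proof}

\section{Non-Einstein critical metrics}\label{sec:examples}

The coefficient $a+2r$ in~\eqref{rig:integral} vanishes in part~(1) of
Theorem~\ref{main:sharpness} and is negative in part~(2). In the first
case we solve a radial equation explicitly and adjust one parameter so
that the metric closes smoothly. In the second we reduce the problem
to a variational system on a curve.

\subsection{The endpoint in every dimension}
On $\C^n\setminus\{0\}$, set $t=\log|z|^2$. If $v\in C^\infty(\R)$ has
$v',v''>0$, then $\omega=\ddb v(t)$ is a K\"ahler metric with
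\begin{equation}\label{ex:radial}
 \det g=e^{-nt}(v')^{n-1}v'',\qquad
 g_{i\bar j}z^i=\partial_{\bar j}(v').
\end{equation}
We use Calabi's extension criterion~\cite[Section~3]{Calabi82}.
Suppose that $0<\alpha<\beta$, that $v-\alpha t$ extends to a smooth
function of $e^t$ at $e^t=0$, and that $v-\beta t$ extends to a smooth
function of $e^{-t}$ at $e^{-t}=0$. If both functions have positive
derivative at $0$, then $\omega$ extends to a K\"ahler metric on the
blow-up of $\CP^n$ at the origin.

\begin{proof}[Proof of Theorem~\ref{main:sharpness}\textup{(1)}]
Take $r=1$ and $a=-2$. If $D_{-2}=0$, then~\eqref{rig:integral} gives
$S=0$. If $S=0$, then~\eqref{id:double} gives $D_{-2}=0$.
By~\eqref{id:hess}, this is the stated characterization. It remains to
construct the examples.

\emph{Step 1: choose the parameter.}
For $0\le b<1$, set
\[
 F(b)\coloneqq\int_{-1}^1\frac{x(n+x)^{n-1}}{(1+bx)^2}\,\dd x.
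\]
Since $n\ge2$, we have $F(0)>0$, and $F(b)\to-\infty$ as $b\uparrow1$
because of the contribution near $x=-1$. Fix $b\in(0,1)$ with
$F(b)=0$. For $n-1\le\tau\le n+1$, define
\begin{equation}\label{ex:profile}
 \ell(\tau)\coloneqq1+b(\tau-n)>0,\qquad
 \varphi(\tau)\coloneqq\frac{\ell(\tau)^2}{\tau^{n-1}}
 \int_{n-1}^\tau\frac{(n-y)y^{n-1}}{\ell(y)^2}\,\dd y.
\end{equation}
The integral increases on $[n-1,n]$ and then decreases to $-F(b)=0$.
Hence $\varphi$ is positive on $(n-1,n+1)$, and
\begin{equation}\label{ex:ends}
 \varphi(n\pm1)=0,\qquad \frac{\dd\varphi}{\dd\tau}(n\pm1)=\mp1.
\end{equation}

\emph{Step 2: smooth closure.}
Solve $\tau'=\varphi(\tau)$ with $\tau(0)=n$, and choose $v$ with
$v'=\tau$. By~\eqref{ex:ends}, $\tau$ maps $\R$ increasingly onto
$(n-1,n+1)$, and $1/\varphi-1/(\tau-n+1)$ is smooth at $\tau=n-1$.
Integrating $\dd t/\dd\tau=1/\varphi$ shows that $e^t$ equals
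$\tau-n+1$ times a smooth positive function of $\tau$ there. By the
inverse function theorem, $\tau=n-1+e^tG_-(e^t)$, with $G_-$ smooth
and $G_-(0)>0$. In the same way, $\tau=n+1-e^{-t}G_+(e^{-t})$, with
$G_+$ smooth and $G_+(0)>0$. Thus Calabi's criterion holds with
$\alpha=n-1$ and $\beta=n+1$. Both $\omega$ and $\tau$ extend smoothly
to the blow-up $M$.

\emph{Step 3: the Ricci potential.}
Equation~\eqref{ex:profile} gives
\[
 \frac{\dd}{\dd t}\log\bigl(\tau^{n-1}\varphi\,\ell^{-2}\bigr)=n-\tau.
\]
By~\eqref{ex:radial}, $\det g$ is therefore a constant multiple of
$\ell^2e^{-v}$. Consequently
\[
 \Ric-\,\omega=\ddb f,\qquad f\coloneqq-2\log\ell(\tau),
\]
on $\C^n\setminus\{0\}$, and on $M$ by continuity. In particular,
$\omega\in2\pi c_1(M)$. By~\eqref{ex:radial}, the $(1,0)$-gradient of
$e^{-f/2}=\ell(\tau)$ is the holomorphic field $bz^i\partial_i$. Hence
$\omega$ is critical for $E_1-2E_0$. It is not Einstein because
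$b\ne0$.
\end{proof}

\subsection{A hyperbolic neck}
Let $\Sigma$ be a closed oriented surface of genus two. A metric $h$
of Gauss curvature $-1$ on $\Sigma$ is K\"ahler for the induced
complex structure, with area form $\omega_h$. In our normalization,
$R$ is the Gauss curvature and $\Delta_h$ is half the
Laplace--Beltrami operator.

We use two facts about the critical groups, with real coefficients, of
a $C^2$ functional on a Hilbert space~\cite[Chapter~8]{MW89}.
\begin{enumerate}
\item[(a)] At an isolated critical point with Fredholm Hessian and
finite index $m$, the critical groups vanish in degrees below $m$. If
the Hessian is invertible, the group in degree $m$ is nonzero.
\item[(b)] Suppose that a path of functionals is continuous in the
$C^1$ norm on a closed ball. If each of them satisfies the
Palais--Smale condition on the ball and has the center as its only
critical point, then the dimensions of the critical groups at the
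center are constant along the path.
\end{enumerate}

\begin{lemma}\label{ex:curve}
For some hyperbolic metric $h$ on $\Sigma$, the system
\begin{equation}\label{ex:system}
 \Delta_hw=(1-s)e^w-1,\qquad \Delta_hs=-se^w
\end{equation}
has a smooth solution $(w,s)$ with $s\not\equiv0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the functional.}
On $W^{1,2}(\Sigma)\times W^{1,2}(\Sigma)$, define
\[
 \cF_h(w,s)\coloneqq\int_\Sigma\Bigl\{\frac12|\partial w|^2
 +\frac12|\partial(w-s)|^2+(2-s)e^w-2w+s\Bigr\}\,\omega_h.
\]
Its Euler--Lagrange equations are
\[
 \Delta_h(w-s)=e^w-1,\qquad
 \Delta_hw+\Delta_h(w-s)=(2-s)e^w-2,
\]
which are equivalent to~\eqref{ex:system}. By the Moser--Trudinger
inequality, $w\mapsto e^w$ is a smooth compact map from $W^{1,2}$ to
$L^q$ for every finite $q\ge1$. Hence $\cF_h$ is smooth, and its
gradient is the sum of a linear isomorphism and a compact map. It
therefore has Fredholm Hessians and satisfies the Palais--Smale
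condition on closed balls. Its critical points are smooth by elliptic
regularity.

The origin is a critical point. On pairs of multiples of an
eigenfunction of $-\Delta_h$ with eigenvalue $\lambda\ge0$, its
Hessian has the matrix
\[
 \begin{pmatrix}2(\lambda+1)&-(\lambda+1)\\
                -(\lambda+1)&\lambda\end{pmatrix},
\]
whose trace is positive and whose determinant is $\lambda^2-1$. The
index of the origin is thus the number of eigenvalues in $[0,1)$, and
the Hessian is invertible unless $1$ is an eigenvalue.

\emph{Step 2: the index jumps.}
Let $h_0$ be the Bolza metric. Its first positive Laplace--Beltrami
eigenvalue exceeds $3.8$ by Jenni~\cite{Jenni84}. Hence the origin is
a nondegenerate critical point of $\cF_{h_0}$ of index one.

Let $h_1$ be a hyperbolic metric with a simple closed geodesic of
small length $\varepsilon$. By the collar
theorem~\cite[Theorem~4.1.1]{Buser92}, it contains an embedded neck
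\[
 \dd\rho^2+\varepsilon^2\cosh^2\rho\,\dd\theta^2,\qquad
 |\rho|\le2\pi,\quad\theta\in\R/\mathbb Z.
\]
On either half of the neck, put $\zeta=\sin(\rho/2)/\sqrt{\cosh\rho}$,
and extend $\zeta$ by zero. Then
\[
 \sqrt{\cosh\rho}\,|\zeta'|
 \le\tfrac12|\cos(\rho/2)|+\tfrac12|\sin(\rho/2)|,
\]
so $\|\dd\zeta\|_{L^2}\le\|\zeta\|_{L^2}$. These two test functions
show that $-\Delta_{h_1}$ has at least two eigenvalues in $[0,1/2]$.
The origin therefore has index at least two for $\cF_{h_1}$.

\emph{Step 3: a second critical point.}
Join $h_0$ to $h_1$ by a smooth path $h_t$ of hyperbolic metrics, for
instance by uniformizing $(1-t)h_0+th_1$. The functionals $\cF_{h_t}$
depend continuously on $t$ in the $C^1$ norm on each ball. If the
origin were the only critical point for every $t$, then~(b) would show
that its critical group in degree one has constant dimension. By~(a)
and Step~2, this group is nonzero at $t=0$ and zero at $t=1$. Hence
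some $\cF_{h_t}$ has a critical point $(w,s)\ne(0,0)$. If $s\equiv0$,
then $\Delta_{h_t}w=e^w-1$, and the maximum principle forces
$w\equiv0$. Thus $s\not\equiv0$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{main:sharpness}]
Take $h,w,s$ from Lemma~\ref{ex:curve}. By~\eqref{ex:system}, the
Gauss curvature of $e^wh$ is $e^{-w}(-1-\Delta_hw)=s-1$. Let
$(M,\omega)$ be the K\"ahler product of $(\Sigma,e^wh)$ and
$(\Sigma,h)$, and regard $s$ as a function on the first factor. The
Ricci eigenvalues are $s-1$ and $-1$, so $\omega$ is not Einstein. The
second equation in~\eqref{ex:system} gives $\Delta s=-s$ on $M$ and
\[
 \Ric+\,\omega=se^w\omega_h=-\ddb s.
\]
Hence $\omega\in-2\pi c_1(M)$. Finally, by~\eqref{intro:I},
\[
 I_1(\omega)=-\Delta(s-2)+(1-s)=1,
\]
so $\omega$ is critical for $E_1$.
\end{proof}

\end{document}
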